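\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Gam}{\Gamma}
\newcommand{\gam}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Hor}{\mathcal H}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\title[Mixing for nonstrictly convex Hilbert geometries]{An elementary proof of mixing for nonstrictly convex Hilbert geometries}
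\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bray's theorem that the geodesic flow of a Benoist 3-manifold is topologically mixing. Horospheres are represented by matrices of rank one, and an inequality for the diagonals of a convex quadrilateral shows that the horospheres of a single group element have dense orbits. Mixing follows by taking powers of that element. The argument uses no closing lemma, no Zariski density and no theorem on length spectra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{Benoist 3-manifold} is a closed manifold obtained as the quotient of an indecomposable, properly convex domain in $\RP^3$ which is not strictly convex. The Hilbert metric gives such a manifold a geodesic flow. This flow is not Anosov, since the manifold contains flat tori or Klein bottles \cite{Ben4}. Our purpose is to give an elementary proof of the following result of Bray \cite[Theorem 5.7]{Bray}.

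\begin{theorem*}[Theorem \ref{thm:benoist}]
For every Benoist 3-manifold, the geodesic flow on the unit tangent bundle is topologically mixing\footnote{A flow $f^t$ is \emph{topologically mixing} if, given nonempty open sets $U$ and $V$, the set $f^t(U)$ meets $V$ for all sufficiently large $t$.}.
\end{theorem*}

The dimension plays no part in the dynamical argument. Call a boundary point \emph{regular} if it has a unique supporting hyperplane and lies on no nontrivial segment of the boundary. What we prove is this.

\begin{theorem*}[Theorem \ref{thm:mixing}]
Let $\Gam$ be an irreducible group dividing a properly convex domain $\Om\subset\RP^n$, $n\geq2$. If regular points are dense in $\bd\Om$, then the geodesic flow on $S\Om/\Gam$ is topologically mixing.
\end{theorem*}

Its proof uses only linear algebra and basic convexity. To check the hypotheses for a Benoist 3-manifold we quote two results that Bray also uses: Vey's irreducibility theorem, and Benoist's description of the segments in the boundary.

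Mixing in the strictly convex case is due to Benoist \cite{Ben1}. Bray's proof goes through transitivity, a nonuniform closing lemma and orbit gluing, and it obtains non-arithmeticity of the length spectrum from quasi-Fuchsian surface subgroups and Zariski density. The closest work to ours is that of Blayac \cite{Blayac}, who removed closing and gluing and proved mixing on the biproximal unit tangent bundle for all strongly irreducible groups; see also Blayac--Zhu \cite{BZ}. Those results cover both statements above, as well as noncompact quotients which we do not treat, so our contribution is the proof. Blayac's argument combines density of biproximal periodic orbits, smoothness of their endpoints, local non-arithmeticity of their lengths, and a study of strong stable manifolds. It draws on Benoist's asymptotic theory of linear groups \cite{BenA1,BenA2}, whose non-arithmeticity theorem was recently reproved by Oh--Sarkar \cite{OS} using Schottky codings and Liv\v sic theory. Here the non-arithmeticity input is replaced by the convexity inequality of Lemma \ref{lem:quad}, and the dynamics by two limits of matrices attached to one group element.

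Several of the ideas are borrowed. The route from cross-ratios to a dense horosphere and then to mixing is that of Dal'Bo \cite{Dalbo} in negative curvature. Cross-ratios are used to exclude a discrete group of periods by Babillot \cite{Babillot} and Kim \cite{Kim}, and density of orbits of linear actions is studied in a similar spirit by Conze--Guivarc'h \cite{CG}. Limits of automorphisms in the space of matrices, and their use in producing proximal elements, are standard \cite{BenA1,Zimmer}. We prove everything we need from these sources.

Section \ref{sec:background} sets up linear coordinates for the flow and checks the hypotheses for Benoist 3-manifolds. In Section \ref{sec:automorphisms} we construct the group element (Lemma \ref{lem:g}), in Section \ref{sec:horospheres} we study the orbits of its two horospheres (Proposition \ref{prop:rays}), and in Section \ref{sec:mixing} we deduce mixing.

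\section{Background}
\label{sec:background}

Let $\Om\subset\RP^n$, $n\geq 2$, be a \emph{properly convex domain}, that is, a nonempty open set which is bounded and convex in some affine chart. The \emph{Hilbert distance} between two points of $\Om$ is half the logarithm of their cross-ratio with the endpoints of the chord through them. The \emph{geodesic flow} $\phi^t$ on the unit tangent bundle $S\Om$ moves vectors along chords at unit Hilbert speed. A discrete group $\Gam<\PGL(n+1,\R)$ \emph{divides} $\Om$ if it preserves $\Om$ and $M=\Om/\Gam$ is compact. The flow then descends to $SM=S\Om/\Gam$. The group is \emph{irreducible} if it preserves no nonzero proper subspace of $\R^{n+1}$.

\subsection{Linear coordinates}

Let $C\subset\R^{n+1}$ be one of the two open convex cones over $\Om$. Its closure $\cl C$ contains no line. We write $\bd C$ for its boundary \emph{with the origin removed}, and $[x]$ for the projective class of $x$. An element of $\Gam$ has a linear lift preserving $C$, unique up to a positive scalar, and we use the same letter for any such lift.

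Let $C^*$ be the set of nonzero linear forms that are nonnegative on $\cl C$. These forms are positive on $C$, and they span the dual space. A form $\xi\in C^*$ \emph{supports} $x\in\bd C$ if $\xi(x)=0$. We write $x\otimes\xi$ for the map $v\mapsto\xi(v)x$. Every linear map of rank one that sends $\cl C$ into itself is of this form with $x\in\cl C\smallsetminus\{0\}$ and $\xi\in C^*$.

We call $p\in\bd C$ regular if $[p]$ is. A form that supports two vectors vanishes on the segment between them, so:
\begin{equation}\label{eq:visible}
\text{if $p$ is regular, $q\in\bd C$ and $[q]\neq[p]$, then no form supports both $p$ and $q$.}
\end{equation}

A pair $x,y\in\bd C$ with $x+y\in C$ determines the unit vector based at $[x+y]$ and pointing to $[y]$. The endpoints of a chord vary continuously with the vector, so this gives a homeomorphism
\[
S\Om\cong\{(x,y)\in\bd C\times\bd C\mid x+y\in C\}\,/\,\R_{>0},
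\]
where $\R_{>0}$ scales both entries at once. The points $[x]$, $[x+y]$, $[e^{-t}x+e^ty]$, $[y]$ have cross-ratio $e^{2t}$. Hence
\[
\phi^t(x,y)=(e^{-t}x,e^ty),\qquad \gam(x,y)=(\gam x,\gam y).
\]

\subsection{The Benoist 3-manifolds}

The domain $\Om$ is \emph{indecomposable} if there is no nontrivial splitting $\R^{n+1}=V_1\oplus V_2$ for which $C=C_1+C_2$ with convex cones $C_i\subset V_i$. A \emph{properly embedded triangle} is an open projective triangle in $\Om$ whose boundary lies in $\bd\Om$.

\begin{theorem}[{\cite{Vey}; see \cite[\S5.1]{BenS}}]\label{thm:vey}
A group dividing an indecomposable properly convex domain is irreducible.
\end{theorem}

\begin{theorem}[{part of \cite[Theorem 1.1]{Ben4}}]\label{thm:ben}
Suppose a torsion-free group $\Gam<\PSL(4,\R)$ divides an indecomposable properly convex domain $\Om\subset\RP^3$. Then the properly embedded triangles fall into finitely many $\Gam$-orbits, and each nontrivial segment of $\bd\Om$ lies in the boundary of one of these triangles.
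\end{theorem}

The Benoist 3-manifolds are the quotients $\Om/\Gam$ as in Theorem \ref{thm:ben} for which $\Om$ is not strictly convex.

\begin{corollary}\label{cor:regular}
If $\Om/\Gam$ is a Benoist 3-manifold, then regular points are dense in $\bd\Om$.
\end{corollary}

\begin{proof}
Locally $\bd\Om$ is the graph of a convex function on an open subset of $\R^2$. Such a function is differentiable almost everywhere \cite[Theorem 25.5]{Rock}, so almost every point has a unique supporting plane. Since $\Gam$ is countable, Theorem \ref{thm:ben} shows that countably many segments cover all the segments of $\bd\Om$, and these project to a null set in $\R^2$.
\end{proof}

From now on we assume only that
\begin{equation}\label{eq:hyp}\tag{$*$}
\text{$n\geq2$, the group $\Gam$ is irreducible and divides $\Om$, and regular points are dense in $\bd\Om$.}
\end{equation}

\section{Limits of automorphisms}
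\label{sec:automorphisms}

\begin{lemma}\label{lem:limit}
Let $p\in\bd C$ be regular, with supporting form $\xi$. There are $\gam_k\in\Gam$, $q\in\bd C$ and a form $\eta$ supporting $q$ such that
\[
\gam_k/\|\gam_k\|\to p\otimes\eta,\qquad \gam_k^{-1}/\|\gam_k^{-1}\|\to q\otimes\xi .
\]
\end{lemma}

\begin{proof}
By cocompactness there are $\gam_k\in\Gam$ and vectors $o_k\to o\in C$ with $[\gam_ko_k]\to[p]$. After extraction, $\gam_k/\|\gam_k\|$ and $\gam_k^{-1}/\|\gam_k^{-1}\|$ converge to nonzero maps $T$ and $S$ that send $\cl C$ into itself.

For any $v\in\R^{n+1}$ and small $\epsilon>0$, both vectors $To\pm\epsilon Tv$ lie in $\cl C$. Since $\cl C$ contains no line and $T\neq0$, this forces $To\neq0$, so $[To]=[p]$. As $[p]$ is an extreme point of $\cl\Om$, both vectors are then multiples of $p$. Hence $T=p\otimes\eta$ with $\eta\in C^*$.

The maps $TS$ and $ST$ are limits of scalar matrices and $T$ is singular, so $TS=ST=0$. In particular $Sp=0$. For each $\zeta\in C^*$, the form $\zeta\circ S$ is nonnegative on $\cl C$ and vanishes at $p$, so it is a multiple of $\xi$. Since $C^*$ spans the dual space, $S=q\otimes\xi$ with $q\in\cl C\smallsetminus\{0\}$. Finally, $TS=0$ gives $\eta(q)=0$, and so $q\in\bd C$.
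\end{proof}

\begin{corollary}\label{cor:minimal}
Every $\Gam$-orbit in $\bd\Om$ is dense.
\end{corollary}

\begin{proof}
Let $x\in\bd C$ and let $p$ be regular. In the notation of Lemma \ref{lem:limit}, irreducibility gives $h\in\Gam$ with $\eta(hx)\neq0$, and then $[\gam_khx]\to[p]$. So the orbit closure of $[x]$ contains every regular point.
\end{proof}

\begin{lemma}\label{lem:g}
There are a lift $g$ of an element of $\Gam$, a number $\ell>0$, and $a,b\in\bd C$ with respective supporting forms $\alpha,\beta$, such that as $m\to+\infty$,
\begin{equation}\label{eq:powers}
e^{-m\ell}g^m\to a\otimes\beta,\qquad e^{-m\ell}g^{-m}\to b\otimes\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:limit} to any regular $p$, and use irreducibility to choose $h\in\Gam$ with $[hp]\neq[q]$. Up to positive scalars, $\gam_kh$ and its inverse converge to maps of rank one with traces $\eta(hp)$ and $\xi(h^{-1}q)$. Both traces are positive, by \eqref{eq:visible} applied to the regular vectors $hp$ and $p$.

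Fix a large $k$ and let $g=\gam_kh$. By continuity of eigenvalues, each of $g$ and $g^{-1}$ has a simple positive eigenvalue that exceeds the moduli of its other eigenvalues. Rescale $g$ so that these two eigenvalues have the same value $e^\ell$; then $\ell>0$. The sequences in \eqref{eq:powers} converge to projections of rank one that send $\cl C$ into itself, and we write these as $a\otimes\beta$ and $b\otimes\alpha$. Their product in either order is $\lim e^{-2m\ell}\Id=0$, so $\alpha(a)=\beta(b)=0$.
\end{proof}

We fix $g,\ell,a,b,\alpha,\beta$ for the rest of the paper. Replacing $g$ by $g^{-1}$ exchanges $(a,\alpha)$ with $(b,\beta)$.

\section{Orbits of horospheres}
\label{sec:horospheres}

Consider the set of matrices
\[
\Hor=\{x\otimes\xi\mid x\in\bd C,\ \xi\text{ supports }x\}.
\]
It is closed in $\End(\R^{n+1})\smallsetminus\{0\}$, and $\Gam$ acts on it by conjugation. We say that $x\otimes\xi$ is \emph{based at} $[x]$. For $Z\in\Hor$ based at a regular point, the unit vectors $(Zy,y)$ are those of an unstable horosphere, although we will not need this interpretation. Note that
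\[
\tr\big((p\otimes\xi)(q\otimes\eta)\big)=\xi(q)\,\eta(p)\geq0 .
\]

\subsection{A convexity inequality}

The next lemma is the reason the flow has no period.

\begin{lemma}\label{lem:quad}
Let $W,W'\in\Hor$ be based at distinct regular points. Let $I\subset\bd\Om$ be an open arc joining these points inside a projective plane. For $Z\in\Hor$ based in $I$, the traces $\tr(ZW)$ and $\tr(ZW')$ are positive, and the ratio
\[
f(Z)=\tr(ZW)/\tr(ZW')
\]
takes different values on elements with different base points.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{eq:visible}. Write $W=q\otimes\eta$ and $W'=q'\otimes\eta'$, and take $Z_i=p_i\otimes\xi_i$ with $[q],[p_1],[p_2],[q']$ distinct and in this order along the arc. Then
\begin{equation}\label{eq:ratio}
\frac{f(Z_2)}{f(Z_1)}=
\frac{\xi_2(q)}{\xi_2(q')}\cdot\frac{\xi_1(q')}{\xi_1(q)}\cdot
\frac{\eta(p_2)}{\eta(p_1)}\cdot\frac{\eta'(p_1)}{\eta'(p_2)} .
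\end{equation}
No three of the four points are collinear, since any three include a regular point. So they form a convex quadrilateral, whose diagonals cross. Positive rescalings of $q,p_1,p_2,q'$ do not change \eqref{eq:ratio}, and we may therefore assume
\[
q+p_2=p_1+q'.
\]
Applying $\xi_2,\xi_1,\eta,\eta'$ in turn to this identity gives
\[
\xi_2(q)\geq\xi_2(q'),\qquad \xi_1(q')\geq\xi_1(q),\qquad
\eta(p_2)>\eta(p_1),\qquad \eta'(p_1)>\eta'(p_2),
\]
where the last two are strict because $\eta(q')>0$ and $\eta'(q)>0$. Hence $f(Z_2)>f(Z_1)$.
\end{proof}

\subsection{Invariance under scaling}

Put $X=a\otimes\alpha$, $Y=b\otimes\beta$ and $\lambda=e^{2\ell}$. Let $E_X$ and $E_Y$ be the closures in $\Hor$ of the $\Gam$-orbits of $X$ and $Y$.

\begin{proposition}\label{prop:rays}
Each of $E_X$ and $E_Y$ contains an element based at any given point of $\bd\Om$, and is invariant under multiplication by all positive scalars.
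\end{proposition}

\begin{proof}
By \eqref{eq:powers}, we have $ga=e^\ell a$ and $\alpha\circ g^{-1}=e^\ell\alpha$, so $gXg^{-1}=\lambda X$. Hence $\lambda E_X=E_X$. Given $[p]\in\bd\Om$, Corollary \ref{cor:minimal} provides conjugates of $X$ whose base points tend to $[p]$. Multiply them by powers of $\lambda$ to bring their norms into $[1,\lambda]$. Any accumulation point is then an element of $E_X$ based at $[p]$. The same argument applies to $E_Y$.

By symmetry, it remains to show that
\[
P=\{c>0\mid cE_X\subset E_X\}=\{c>0\mid cX\in E_X\}
\]
is all of $\R_{>0}$. The two descriptions agree because scaling commutes with conjugation. The set $P$ is closed in $\R_{>0}$, is stable under products, and contains $\lambda^\Z$. A nonempty closed subsemigroup of the circle $\R_{>0}/\lambda^\Z$ is a subgroup, so $P$ is a closed subgroup of $\R_{>0}$. It is thus enough to prove that $P$ is uncountable.

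For $Z\in E_X$, the matrices $\lambda^{-m}g^mZg^{-m}$ lie in $E_X$, and by \eqref{eq:powers} they converge to
\[
(a\otimes\beta)\,Z\,(b\otimes\alpha)=\tr(ZY)\,X .
\]
So $\tr(ZY)\in P\cup\{0\}$. Applying this to the conjugates of $Z$ and passing to limits, we get
\[
\tr(ZW)\in P\cup\{0\}\qquad\text{for all }Z\in E_X,\ W\in E_Y .
\]
Now choose $W,W'\in E_Y$ based at distinct regular points. A projective plane through these points meets $\Om$, so it contains an arc $I$ as in Lemma \ref{lem:quad}. At each point of $I$ choose an element $Z\in E_X$ based there. The numbers $f(Z)$ belong to the group $P$, and they are pairwise distinct by Lemma \ref{lem:quad}. Hence $P$ is uncountable.
\end{proof}

\section{Topological mixing}
\label{sec:mixing}

We first translate Proposition \ref{prop:rays} into a statement about unit vectors.

\begin{lemma}\label{lem:leaves}
Every nonempty $\Gam$-invariant open set $O\subset S\Om$ contains a vector $(a,y)$ with $\alpha(y)=1$ and a vector $(x,b)$ with $\beta(x)=1$.
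\end{lemma}

\begin{proof}
Take $(x_0,y_0)\in O$. By Proposition \ref{prop:rays}, the set $E_X$ contains all positive multiples of some $x_0\otimes\xi$. Since $\xi(y_0)=\xi(x_0+y_0)>0$, one of these multiples sends $y_0$ to $x_0$. Approximating it by a conjugate of $X$, we find $\gam\in\Gam$ with $(\gam X\gam^{-1}y_0,\,y_0)\in O$. With $y_1=\gam^{-1}y_0$, invariance gives
\[
(Xy_1,y_1)=(\alpha(y_1)\,a,\,y_1)\in O .
\]
Dividing both entries by $\alpha(y_1)>0$ yields the first vector. The second is found in the same way, using an element of $E_Y$ that sends $x_0$ to $y_0$.
\end{proof}

\begin{theorem}\label{thm:mixing}
Under the hypothesis \eqref{eq:hyp}, the geodesic flow on $S\Om/\Gam$ is topologically mixing.
\end{theorem}

\begin{proof}
Suppose not. Then there are nonempty $\Gam$-invariant open sets $U,V\subset S\Om$ and times $t_k\to+\infty$ with $\phi^{t_k}U\cap V=\varnothing$. Write $t_k=m_k\ell+s_k$ with $m_k\in\Z$ and $s_k\in[0,\ell)$, and extract so that $s_k\to s$. Lemma \ref{lem:leaves} gives
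\[
(x,b)\in\phi^sU\quad\text{and}\quad(a,y)\in V,\qquad\text{with }\beta(x)=\alpha(y)=1 .
\]
Put $u_m=(x,\,e^{-m\ell}g^{-m}y)$. By \eqref{eq:powers}, the second entry tends to $b$, so $u_m\in S\Om$ for large $m$, and
\[
u_m\to(x,b),\qquad g^m\phi^{m\ell}u_m=(e^{-m\ell}g^mx,\,y)\to(a,y).
\]
For large $k$, the vector $v_k=\phi^{-s_k}u_{m_k}$ therefore lies in $U$, while $g^{m_k}\phi^{t_k}v_k$ lies in $V$. Since $V$ is $\Gam$-invariant, $\phi^{t_k}v_k\in\phi^{t_k}U\cap V$, a contradiction.
\end{proof}

\begin{theorem}[Bray]\label{thm:benoist}
If $M$ is a Benoist 3-manifold, then the geodesic flow on $SM$ is topologically mixing.
\end{theorem}

\begin{proof}
The hypothesis \eqref{eq:hyp} holds by Theorem \ref{thm:vey} and Corollary \ref{cor:regular}, so Theorem \ref{thm:mixing} applies.
\end{proof}

\end{document}
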